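\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\Y}{{\mathbf Y}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\ii}{{\mathbf I}}
\newcommand{\jj}{{\mathbf J}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\SO}{{\mathrm{SO}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newcommand{\Proof}{\noindent{\bf Proof:}\quad}
\def\QED{\qed\medskip\par}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
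\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Binary Codes from Quadrics]{On Binary Codes from Quadrics in $\PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a nondegenerate quadric in $\PG(n,q)$, $q$ odd, let $\A$ be the
incidence matrix of the nonsingular points of one quadratic class and their
polar hyperplanes. For every $n\ge2$ we decompose the null space of $\A$ in
characteristic $2$ into simple modules and find its dimension. This extends
the theorems of Madison and Wu and of Sin, Wu and Xiang from conics to all
quadrics. We also compute the $2$-ranks of the other blocks of the
point-hyperplane incidence matrix, which settles a conjecture of Liu and Liu
after one correction. For the code of internal points and passant lines of a
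conic, we raise the lower bound on the minimum distance from $(q+3)/2$ to
$(3q-3)/4$, and to $(3q+1)/4$ when $3\nmid q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of an odd prime $p$, let $V$ be an $\Ff_q$-space of
dimension $n+1\ge3$, and let $P$ be the point set of the corresponding
projective space $\PG(n,q)$. A point and a vector spanning it are denoted by
the same letter. Fix a nondegenerate symmetric bilinear form $B$ on $V$ and
put $Q(x)=B(x,x)$. If $\chi$ is the quadratic character of $\Ff_q$, then $P$
splits into three {\it classes}
$$P_a=\{x\in P\mid \chi(Q(x))=a\},\qquad a=0,\ \pm1 .$$
We write $P_\pm$ for $P_{\pm1}$ and set $P_*=P_+\cup P_-$. The set $P_0$ of
singular points is a quadric, and we put $\eps=0$, $1$ or $-1$ according as it
is parabolic, hyperbolic or elliptic. There is a decomposition
\begin{equation}\label{witt}
V=V_0\perp L_1\perp\cdots\perp L_m
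\end{equation}
in which the $L_j$ are hyperbolic lines and $V_0$ is anisotropic of dimension
$1$, $0$ or $2$, respectively. When $\eps=0$ we scale $B$ so that $V_0$ is a
point of $P_+$. Labelling the hyperplane $x^\perp$ by $x$, the incidence matrix
$\M$ of points and hyperplanes has $\M(x,y)=1$ exactly when $B(x,y)=0$. Its
block with rows $P_a$ and columns $P_b$ is denoted by $\M_{ab}$.

For $n=2$ the quadric is a conic, $P_+$ and $P_-$ consist of the external and
internal points, and their polars are the secant and passant lines. In
\cite{dmm}, Droms, Mellinger and Meyer took the binary null spaces of the four
nonsingular blocks as low-density parity-check codes and conjectured their
dimensions. The conjectures were proved in \cite{swx} for $\M_{++}$, in
\cite{wu} for $\M_{+-}$ and $\M_{-+}$, and in \cite{mw} for $\M_{--}$. The
main theorem of Madison and Wu \cite{mw} states that, over an algebraic
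closure $F$ of $\Ff_2$, the null space of $\M_{--}$ is a direct sum of
$\lfloor q/4\rfloor$ non-isomorphic simple $\PSL(2,q)$-modules of dimension
$q-\chi(-1)$, together with a trivial module when $q\equiv3\pmod4$. All three
proofs rest on the $2$-blocks of $\PSL(2,q)$.

Less is known for $n\ge3$. The real spectra of the orthogonality graphs on
nonsingular points are described in \cite{bhs,ad}. The cross-characteristic
permutation modules are studied in \cite{st} for singular points and in
\cite{hn} for nonsingular points with $q=3$. As for $2$-ranks, Liu and Liu made
the following conjecture from computer data and proved it for $n\le2$.

\begin{Conjecture}\cite[Conjecture 1.7]{ll}\label{conj}
Over $\Ff_2$,
\begin{itemize}
\item[(i)] $\M_{00}$ is invertible, and $\M_{**}$ has nullity $0$ or $1$
according as $n$ is odd or even;
\item[(ii)] $\M_{0*}$ has rank $q^{n-1}+q^{n-3}+\cdots+q$ if $\eps=0$, rank
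$q^{n-1}+q^{n-3}+\cdots+q^2$ if $\eps=-1$, and rank $q^{n-1}+q^{n-3}$ if
$\eps=1$.
\end{itemize}
\end{Conjecture}

Our aim is to prove the theorem of \cite{mw} in every dimension, for every type
of quadric and for both nonsingular classes. Put
$$\eta=\chi(-1),\qquad \nu=\lfloor q/4\rfloor,$$
and for $\delta=\pm1$ put
\begin{equation}\label{defD}
D_\delta=\begin{cases}
\dfrac{q^n-1}{q+\delta}, & \text{if $n$ is even},\\[3mm]
\dfrac{(q^r-\eps)(q^{r-1}-\delta\eps)}{q+\delta}, & \text{if } n=2r-1.
\end{cases}
\end{equation}
Theorem~\ref{main} says that the null space of $\M_{++}$ or $\M_{--}$ over $F$
is a direct sum of $\nu$ non-isomorphic simple $\Omega(V)$-modules of dimension
$D_\eta$, together with a trivial module when the matrix has odd order.
Theorem~\ref{others} gives the $2$-ranks of the remaining blocks. It confirms
Conjecture~\ref{conj} except for the last formula, which is correct only for
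$n=3$ and $5$.

We also sharpen what is known about the code of \cite{mw} itself. Its minimum
distance $d$ satisfies $(q+3)/2\le d\le q-1$ for $q\ge5$ by \cite{dmm}, and we
know of no later general improvement. Theorem~\ref{dist} gives
$d\ge(3q+1)/4$ for $p\ge5$ and $d\ge(3q-3)/4$ for $p=3$. We have not been able
to decide whether $d=q-1$ for all large $q$.

The proof of the main theorem combines two standard devices. The Brauer
homomorphism of an involution reduces products of invariant matrices to
products on a line, where we can write down the idempotents that cut out the
simple summands. Restriction to the unipotent radical of a point stabilizer
then breaks $\M$ into matrices of order $q+1$. In a basis of Kloosterman sums
these are almost permutation matrices modulo $2$, and their ranks can be read
off.

The article is arranged as follows. Section~2 collects the geometry that we
need, and Section~3 constructs the idempotents. In Section~4 we reduce $\M$ to
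a normal form and compute the ranks of the idempotents. The main theorem and
the rank formulas are proved in Section~5. Section~6, which is independent of
Sections~3--5, treats the minimum distance.

\section{Geometry of Quadrics}

We refer to \cite{taylor} for quadratic spaces and Witt's theorem. Let
$G=\mathrm{O}(V)$, and let $H=\Omega(V)$ be the kernel of the determinant and
the spinor norm. The quotient $G/H$ is a Klein four-group, generated by the
reflections in a point of $P_+$ and in a point of $P_-$. Unless stated
otherwise, matrices have entries in $F$ and act on columns. We write $\ii$,
$\jj$ and $\one$ for the identity matrix, the all-one matrix and the all-one
vector. The symbol $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed
statement is true or false.

Fix $a=\pm1$ and put $X=P_a$. A nondegenerate line is hyperbolic, with two
singular points and $(q-1)/2$ points of each other class, or elliptic, with
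$(q+1)/2$ points of each nonsingular class. Every point of $X$ lies on lines of
both kinds. We call a nondegenerate line $L$ {\it odd} or {\it even} according
to the parity of $|X\cap L|$. Thus the odd lines are the elliptic ones if
$\eta=1$ and the hyperbolic ones if $\eta=-1$, and they contain
$(q+\eta)/2=2\nu+1$ points of $X$.

Two points $x,y\in X$ can be represented by vectors with $Q(x)=Q(y)$. Their
{\it parameter} $t=B(x,y)/Q(x)$ is determined up to sign.

\begin{Lemma}\label{lines}
\begin{itemize}
\item[(i)] Two ordered pairs of distinct points of $X$ lie in the same
$G$-orbit if and only if they have the same $t^2$. The line spanned by such a
pair is degenerate if and only if $t^2=1$, and odd if and only if
$\chi(1-t^2)=-1$.
\item[(ii)] On an odd line $L$, the cyclic group $C=\SO(L)/\{\pm1\}$ of order
$2\nu+1$ acts regularly on $X\cap L$. Taking the parameter of $(x,ux)$ gives a
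bijection from the pairs $\{u,u^{-1}\}$, $1\ne u\in C$, to the pairs
$\{t,-t\}$ with $\chi(1-t^2)=-1$. In particular, exactly $\nu$ elements
$\tau\in\Ff_q$ satisfy $\chi(\tau)=1$ and $\chi(1-\tau)=-1$.
\item[(iii)] The polarity $x\mapsto x^\perp\cap L$ of a nondegenerate line
interchanges $P_+\cap L$ and $P_-\cap L$ if $L$ is odd, and preserves both if
$L$ is even.
\end{itemize}
\end{Lemma}
\Proof The Gram determinant of $x,y$ is $Q(x)^2(1-t^2)$, and a line is
hyperbolic when the negative of its discriminant is a nonzero square. So the
odd lines are those of nonsquare discriminant. This gives (iii) and, with
Witt's theorem, (i). For (ii), the group $\SO(L)$ is cyclic of order $q+\eta$
and regular on the vectors of a given nonzero norm. A rotation with eigenvalues
$\lambda^{\pm1}$ gives $t=(\lambda+\lambda^{-1})/2$, so $\pm t$ determines it
up to sign and inversion. Every $t$ with $\chi(1-t^2)=-1$ occurs, since a
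binary form is determined by its discriminant. \QED

\subsection{The incidence matrix}

It is convenient to work with $\N=\M+\jj$, so that $\N(x,y)=[B(x,y)\ne0]$. Let
$\Y$ be a matrix whose rows and columns are indexed by unions of classes,
extended by zeros to $P\times P$ when necessary. We call $\Y$ {\it invariant}
if $\Y(gx,gy)=\Y(x,y)$ for all $g\in G$, and {\it admissible} if in addition
$\Y(x,y)=0$ whenever $x\perp y$. All blocks of $\N$ are admissible. If $W$ is a
subspace or a set of points, $\Y|_W$ is the part of $\Y$ indexed by points of
$W$. The next lemma is an instance of the Brauer homomorphism.

\begin{Lemma}\label{brauer}
Let $\Y$ be admissible and $\Y'$ invariant.
\begin{itemize}
\item[(i)] $(\Y\Y')|_W=\Y|_W\,\Y'|_W$ for every nondegenerate subspace $W$.
\item[(ii)] If $x$ is nonsingular and $y=x$ or $y\perp x$, then
$(\Y\Y')(x,y)=\Y(x,x)\Y'(x,y)$. In particular, row $x$ of $\Y$ has sum
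$\Y(x,x)$.
\end{itemize}
\end{Lemma}
\Proof Let $g\in G$ be $-1$ on $W$ and $1$ on $W^\perp$. Its fixed points are
the points of $W$ and of $W^\perp$. Suppose that $x\in W$ and that $g$ fixes
$y$. In $\sum_z\Y(x,z)\Y'(z,y)$ the terms for $z$ and $gz$ cancel when
$z\ne gz$, and the terms with $z\in W^\perp$ are zero. So only the points
$z\in W$ contribute. This proves (i), and the choice $W=\langle x\rangle$
proves (ii). For the row sum take $\Y'=\jj$. \QED

Put $\N_X=\N_{aa}$ and $\Theta=\N_{a0}\N_{0a}$. By Lemma~\ref{lines}(iii),
$\N_X|_L=\jj$ on an odd line. On an even line $\N_X|_L=\jj+\Pi$, where $\Pi$ is
the permutation matrix of the polarity, and then $(\N_X|_L)^2=\ii$.

\begin{Lemma}\label{theta}
We have $\Theta(x,y)=1$ if and only if $x\ne y$ and the line $xy$ is
degenerate. If $\Y$ is an admissible $X\times X$ matrix, then
$\Y\Theta=\lambda(\Y)\Theta$, where $\lambda(\Y)$ is the row sum of $\Y|_L$ on
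a hyperbolic line $L$. In particular, $\N_X\Theta=\Theta$.
\end{Lemma}
\Proof If $x$ and $y$ lie on a nondegenerate line, Lemma~\ref{brauer}(i) shows
that $\Theta(x,y)$ is the number of singular points of that line, which is
even. Otherwise $x$ and $y$ lie in a nondegenerate plane, on a tangent to its
conic at a point $z$. Their polars in this plane are distinct secants through
$z$. Hence $q+1-3$ points of the conic are orthogonal to neither $x$ nor $y$,
and $\Theta(x,y)=1$ by Lemma~\ref{brauer}(i).

The number $\lambda(\Y)$ is well defined by Witt's theorem. Let $x\in X$ and
$y\in P_0$. If $x\perp y$, then $(\Y\N_{a0})(x,y)=0$ by
Lemma~\ref{brauer}(ii). If not, $x$ and $y$ span a hyperbolic line, and this
entry is $\lambda(\Y)$ by Lemma~\ref{brauer}(i). Thus
$\Y\N_{a0}=\lambda(\Y)\N_{a0}$, and the second assertion follows. Finally
$\lambda(\N_X)=1$ by Lemma~\ref{brauer}(ii) applied on $L$. \QED

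\section{The Endomorphism Algebra}

Let $\hh=\End_{FG}(F^X)$ be the algebra of invariant $X\times X$ matrices. By
Lemma~\ref{lines}(i), a member of $\hh$ is given by its diagonal entry and an
even function of the parameter. So all members of $\hh$ are symmetric, and
$\hh$ is commutative. The admissible members form a subalgebra $\hh_0$ by
Lemma~\ref{brauer}(ii), and $\hh=\hh_0+F\jj$. By Lemma~\ref{theta},
\begin{equation}\label{vanish}
\Y\in\hh,\quad \Y|_L=0\ \text{for all nondegenerate lines } L
\quad\Longrightarrow\quad \Y\in F\Theta .
\end{equation}

Fix an odd line $L$. Choose $\rho_1,\dots,\rho_\nu$, one from each inverse pair
of nontrivial characters $C\to F^*$. By Lemma~\ref{lines} there is a unique
$\Y_i\in\hh_0$ that satisfies
$$\Y_i(x,ux)=\rho_i(u)+\rho_i(u)^{-1}\qquad(x\in X\cap L,\ u\in C)$$
and vanishes on all pairs not lying on an odd line. Its diagonal is zero. Since
$|C|$ is odd, $\Y_i|_L$ is the projection onto the span of the characters
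$\rho_i$ and $\rho_i^{-1}$. Hence the $\Y_i|_L$ are orthogonal idempotents of
rank $2$ with zero row sums, and their sum is $\ii+\jj$. Every symmetric
$C$-invariant matrix acts as a scalar on the image of $\Y_i|_L$. We define
$$\E_i=\Y_i^2,\qquad M_i=\Ima(\E_i)\qquad(1\le i\le\nu).$$
By Lemma~\ref{brauer}(i), $\E_i$ and $\Y_i$ agree on every nondegenerate line.

\begin{Proposition}\label{idem}
The $\E_i$ are nonzero orthogonal idempotents with $\hh\E_i=F\E_i$ and
$\jj\E_i=0$. Moreover, $\Ker(\N_X)=M_1\oplus\cdots\oplus M_\nu$.
\end{Proposition}
\Proof Since $\lambda(\Y_i)=0$, we have $\Y_i\Theta=0$. Let $\Y\in\hh_0$, and
let $\mu$ be the scalar by which $\Y|_L$ acts on the image of $\Y_i|_L$. Then
$\Y\Y_i-\mu\Y_i$ vanishes on all odd and all even lines, so it lies in
$F\Theta$ by (\ref{vanish}). Multiplying by $\Y_i$ gives $\Y\E_i=\mu\E_i$.
Taking $\Y=\Y_j$ shows that $\E_j\E_i=[i=j]\E_i$, and taking $\Y=\N_X$ shows
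that $\N_X\E_i=0$. The row sums of $\E_i$ vanish by Lemma~\ref{brauer}(ii).
Hence $\jj\E_i=0$ and $\hh\E_i=F\E_i$.

The matrix $\N_X^2+\ii+\sum_i\E_i$ restricts to $\jj+\ii+(\ii+\jj)=0$ on odd
lines and to $\ii+\ii=0$ on even lines. It is therefore a multiple of $\Theta$.
If $\N_X{\bf w}=0$, then $\Theta{\bf w}=\Theta\N_X{\bf w}=0$, and so
${\bf w}=\sum_i\E_i{\bf w}$. \QED

\begin{Proposition}\label{simple}
The $M_i$ are pairwise non-isomorphic simple $FG$-modules.
\end{Proposition}
\Proof We have $\Hom_{FG}(M_i,M_j)\cong\E_j\hh\E_i$, which is $0$ for $i\ne j$
and $F\E_i$ for $i=j$. Since $\E_i$ is a symmetric idempotent, the standard
inner product is nondegenerate on $M_i$, so $M_i$ is self-dual. By a theorem of
Wonenburger \cite{won}, every element of an orthogonal group in characteristic
not $2$ is a product of two involutions, and hence is conjugate to its inverse.
All Brauer characters of $G$ are therefore real, and all simple $FG$-modules
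are self-dual. If $S$ is a simple submodule of $M_i$, then
$$M_i\cong M_i^*\twoheadrightarrow S^*\cong S\hookrightarrow M_i$$
is a nonzero endomorphism with image $S$. It is a scalar, so $S=M_i$. \QED

\section{Linear Maps and Their Matrices}

\subsection{A normal form}

Let $\psi:\Ff_q\to F^*$ be a nontrivial additive character. We shall often use
the fact that $\sum_{b\ne0}\psi(b)=1$ in $F$. With the notation of
(\ref{witt}), put $V_j=V_0\perp L_1\perp\cdots\perp L_j$. Let $Z_j$ be the set
of points lying in one of $V_j,L_{j+1},\dots,L_m$. Thus $Z_m=P$, and we write
$Z=Z_0$.

Fix $j\ge1$, put $W=V_{j-1}$, and choose singular vectors $e,f\in L_j$ with
$B(e,f)=1$. For $u\in W$, let $g_u\in G$ be the identity on $V_j^\perp$ and
send
$$f\mapsto f,\qquad y\mapsto y-B(y,u)f\quad(y\in W),\qquad
e\mapsto e+u-\tfrac12Q(u)f .$$
These maps form a group $U\cong W$ of odd order. The points of $V_j$ are $f$,
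the points $z+\beta f$ with $0\ne z\in W$ and $\beta\in\Ff_q$, and the points
$$x(y,c)=e+y+\tfrac12(c-Q(y))f\qquad(y\in W,\ c\in\Ff_q).$$
We have $Q(x(y,c))=c$, $g_ux(y,c)=x(y+u,c)$, and
\begin{equation}\label{inner}
B(x(0,c),x(y,c'))=\tfrac12(c+c'-Q(y)).
\end{equation}
Let $\cc_x$ be the characteristic vector of a point $x$. For $0\ne v\in W$ and
$c\in\Ff_q$, put
$$\varphi_{v,c}=\sum_{y\in W}\psi(B(v,y))\,\cc_{x(y,c)},\qquad
\varphi_{v,\infty}=\sum_{\beta\in\Ff_q}\psi(-\beta)\,\cc_{v+\beta f}.$$
By Fourier analysis on each $U$-orbit, these $q+1$ vectors form a basis of the
eigenspace $R_v$ of $U$ in $F^{Z_j}$ for the character
$g_u\mapsto\psi(-B(v,u))$. The coordinates of a vector of $R_v$ are its values
at the points $x(0,c)$ and $v$. The vector $\varphi_{v,c}$ is supported on the
class $\chi(c)$, and $\varphi_{v,\infty}$ on the class $\chi(Q(v))$.

For an invariant matrix $\Y$, let $\Y^{(v)}$ be the matrix of $\Y|_{Z_j}$ on
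$R_v$. The step $j$ is regarded as part of the label $v$. Note that
$\jj^{(v)}=0$.

\begin{Proposition}\label{normal}
There is a basis of $F^P$, each member of which is supported on a single class,
in which every invariant matrix $\Y$ is the direct sum of $\Y|_Z$ and the
matrices $\Y^{(v)}$, for $1\le j\le m$ and $0\ne v\in V_{j-1}$.
\end{Proposition}
\Proof The space $F^{Z_j}$ is the direct sum of the $R_v$ and the space of
$U$-fixed vectors, and $\Y|_{Z_j}$ preserves every summand. The orbit sums form
a basis of the fixed space. The isometry that is $-1$ on $W$ and $1$ on
$W^\perp$ preserves each $U$-orbit and fixes exactly one of its points, and
these fixed points make up $Z_{j-1}$. If $x$ is such a point and $O$ is an
orbit with fixed point $x'$, then pairing off the other points gives
$\sum_{y\in O}\Y(x,y)=\Y(x,x')$. So the matrix of $\Y|_{Z_j}$ on the fixed
space is $\Y|_{Z_{j-1}}$. Now apply this for $j=m,m-1,\dots,1$. \QED

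For $s\in\Ff_q$ and $0\ne v\in W$, put
$$h(s)=\sum_{\mu\in\Ff_q,\ \mu^2=s}\psi(\mu),\qquad
h_v(s)=\sum_{y\in W,\ Q(y)=s}\psi(B(v,y)).$$
Let $\K_0$ and $\K_1$ be the symmetric matrices indexed by
$\Ff_q\cup\{\infty\}$ with $\K_i(c,\infty)=1$, $\K_i(\infty,\infty)=0$ and
$$\K_0(c,c')=1+[c+c'=0],\qquad \K_1(c,c')=h(c+c')\qquad(c,c'\in\Ff_q).$$
The index $c$ is assigned the class $\chi(c)$. The index $\infty$ has class $0$
in $\K_0$ and class $+$ in $\K_1$. By (\ref{inner}), $\K_0$ is just
$\N|_{L_j}$.

\begin{Lemma}\label{blocks}
If $Q(v)=0$, then $h_v(s)=1+[s=0]$ and $\M^{(v)}=\K_0$. If $Q(v)=\kappa\ne0$,
then $h_v(s)=h(\kappa s)$, and $\M^{(v)}$ becomes $\K_1$ when each finite index
$c$ is renamed $\kappa c$. This renaming respects the classes if
$\chi(\kappa)=1$ and interchanges $+$ and $-$ otherwise.
\end{Lemma}
\Proof By (\ref{inner}), $\M^{(v)}(c,c')=h_v(c+c')$. The value of
$\M\varphi_{v,c}$ at $v$ is $|v^\perp\cap W|$, which is odd. The value of
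$\M\varphi_{v,\infty}$ is $1$ at $x(0,c)$ and $0$ at $v$. It remains to find
$h_v$.

If $\kappa\ne0$, we pair $y$ with its image under the map that fixes $v$ and
negates $v^\perp$. Only the multiples of $v$ survive, and they give
$h(\kappa s)$. If $\kappa=0$, take a singular $v'\in W$ with $B(v,v')=1$. The
same pairing for $\langle v,v'\rangle$ leaves
$\sum_{2\alpha\beta=s}\psi(\beta)=1+[s=0]$. \QED

\begin{Lemma}\label{small}
Subscripts denoting classes, the following hold.
\begin{itemize}
\item[(i)] The $00$- and $**$-blocks of $\K_0$ and $\K_1$ are invertible.
\item[(ii)] The $0+$, $0-$ and $0*$ blocks of $\K_0$ and $\K_1$ have rank $1$,
except that $(\K_1)_{0-}=0$.
\item[(iii)] $(\K_1)_{++}$ and $(\K_1)_{--}$ have nullity $\nu$, and
$(\K_1)_{+-}$ has rank $\nu+1$.
\item[(iv)] $(\K_0)_{+-}$ has rank $1$ if $\eta=1$ and rank $2\nu$ if
$\eta=-1$.
\end{itemize}
\end{Lemma}
\Proof We have $\K_0=\jj+\Pi$, where $\Pi$ is the polarity of a hyperbolic
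line. Its $00$- and $**$-blocks have even order and square to $\ii$. By
Lemma~\ref{lines}(iii), its $+-$ block is $\jj$ if $\eta=1$, and is $\jj+\ii$
of order $2\nu+1$, up to reordering, if $\eta=-1$. The claims on $\K_0$ follow.

For $\K_1$ we use the Kloosterman sums
$$k_\tau(c)=\sum_{b\ne0}\psi\Big(bc+\frac{\tau}{4b}\Big)\qquad
(\tau,c\in\Ff_q),\qquad k_\tau(\infty)=0 .$$
For $\tau c\ne0$, pairing $b$ with $\tau/(4bc)$ gives $k_\tau(c)=h(\tau c)$.
Also $k_\tau(0)=1=h(0)$ for $\tau\ne0$, and $k_0(c)=[c\ne0]$. In particular
$\K_1(c,c')=k_1(c+c')$. Orthogonality of characters now gives
$\sum_ck_\tau(c)=0$ and
\begin{equation}\label{kl}
\K_1k_\tau=k_{1-\tau}.
\end{equation}
By Fourier inversion, first in $c$ and then in $\tau$, the only linear relation
among the $k_\tau$ is $\sum_\tau k_\tau=0$. So the $k_\tau$ with $\tau\ne0$
form a basis of the functions on $\Ff_q$ with sum zero.

Let $\delta_0,\delta_\infty$ be the unit vectors at $0,\infty$. Put
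$b_\tau=k_\tau+\delta_0$ for $\tau\ne0$, and $\gamma=b_1+\delta_\infty$. Since
$h$ vanishes on nonsquares, $b_\tau$ is supported on the class $\chi(\tau)$.
Thus $\delta_0$, $\gamma$, $\delta_\infty$ and the $b_\tau$ with $\tau\ne0,1$
form a basis compatible with the classes. We have
$\K_1\delta_0=k_1+\delta_\infty$, $\K_1\delta_\infty=k_0+\delta_0$ and
$k_0=\sum_{\tau\ne0}b_\tau$. With (\ref{kl}) these give, for $\tau\ne0,1$,
\begin{align*}
\K_1\delta_0&=\delta_0+\gamma, & \K_1b_\tau&=b_{1-\tau}+\gamma,\\
\K_1\gamma&=\gamma, &
\K_1\delta_\infty&=\delta_\infty+\delta_0+\gamma+
\textstyle\sum_{\sigma\ne0,1}b_\sigma .
\end{align*}
Parts (i) and (ii) can be read off, using the symmetry of $\K_1$ for (ii). The
nullity of $(\K_1)_{\pm\pm}$ is the number of $\tau$ with $\chi(\tau)=\pm1$ and
$\chi(1-\tau)=\mp1$, which is $\nu$ by Lemma~\ref{lines}(ii). Finally,
$(\K_1)_{+-}$ sends $\nu$ of the $b_\tau$ with $\chi(\tau)=-1$ to
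$b_{1-\tau}+\gamma$. It sends the other $(q-1)/2-\nu\ge1$ of them to $\gamma$.
So its rank is $\nu+1$. \QED

Let $n_0$, $n_+$, $n_-$ be the numbers of labels $v$ in
Proposition~\ref{normal} with $\chi(Q(v))=0$, $1$, $-1$, and put
\begin{equation}\label{defs}
s_0=n_0+n_++n_-+m=\sum_{j<m}|V_j|=q^{n-1}+q^{n-3}+\cdots+q^{\dim V_0}.
\end{equation}
The standard formula for the size of a quadric is $|P_0|=D_{-1}$. Counting the
singular indices in Proposition~\ref{normal} gives the first equation below.
The second follows from the first, (\ref{defs}) and (\ref{defD}):
\begin{equation}\label{count}
2(n_0+m)+n_++n_-=D_{-1},\qquad n_++n_-=2s_0-D_{-1}=D_1-2[\eps=-1].
\end{equation}
If $n$ is odd, each $V_j$ has equally many vectors of the two nonsingular
classes. If $n$ is even, the class $+$ exceeds the class $-$ by $(q-1)q^j$
vectors. Hence
\begin{equation}\label{diff}
n_+-n_-=[\eps=0]\,(q^m-1).
\end{equation}

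\subsection{The ranks of the idempotents}

\begin{Lemma}\label{rankE}
The matrix $\E_i^{(v)}$ has rank $1$ if $Q(v)\ne0$, and rank $2[\eta=-1]$ if
$Q(v)=0$. Consequently $\dim M_i=D_\eta$.
\end{Lemma}
\Proof Let $\omega(t)$ be the entry of $\E_i$ at a pair of distinct points with
parameter $t$. Put $\omega(\pm1)=0$ if no pair has parameter $\pm1$. The
function $\omega$ is even and vanishes unless $t^2=1$ or $\chi(1-t^2)=-1$. The
diagonal of $\E_i$ is zero. For $\chi(c)=\chi(c')=a$, equation (\ref{inner})
gives
\begin{equation}\label{Ev}
\E_i^{(v)}(c,c')=\sum_{s\in\Ff_q}h_v(s)\,
\omega\Big(\frac{c+c'-s}{2\sqrt{cc'}}\Big)+[c=c']\,\omega(1),
\end{equation}
where the last term corrects for the coincidence of the two points when $c=c'$
and $y=0$.

Suppose that $Q(v)=0$. Then $h_v(s)=1+[s=0]$ and
$\sum_t\omega(t)=\omega(0)=0$. So (\ref{Ev}) equals $\E_i(x(0,c),x(0,c'))$,
that is, $\E_i^{(v)}=\E_i|_{L_j}$. This has rank $2$ if $L_j$ is odd and rank
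$0$ otherwise.

Suppose that $Q(v)=\kappa\ne0$. We compute the trace. Substituting $s=2c(1-t)$
in (\ref{Ev}) gives
$$\E_i^{(v)}(c,c)=\sum_{t\ne1}h(2\kappa(1-t)c)\,\omega(t).$$
For $\kappa'\ne0$ we have $\sum_{\chi(c)=a}h(\kappa'c)=[\chi(\kappa')=a]$. So
the finite indices contribute
$$\sum_{t\ne1}[\chi(2\kappa(1-t))=a]\,\omega(t)$$
to the trace. The term $t=-1$ is $[\chi(\kappa)=a]\,\omega(1)$. It cancels
against
$$\E_i^{(v)}(\infty,\infty)=\sum_\beta\psi(-\beta)\E_i(v,v+\beta f)
=[\chi(\kappa)=a]\,\omega(1).$$
If $\chi(1-t^2)=-1$, exactly one of $t$ and $-t$ contributes. By
Lemma~\ref{lines}(ii), the trace is therefore
$\sum_{1\ne u\in C}\rho_i(u)=1$. Thus the $\E_i^{(v)}$ are $\nu$ nonzero
orthogonal idempotents. Their images lie in the null space of the $aa$-block of
$\N^{(v)}=\M^{(v)}$, which has dimension $\nu$ by Lemma~\ref{small}(iii). So
each has rank $1$.

Finally, $\E_i$ is admissible, so $\E_i|_Z$ is the direct sum of its
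restrictions to $V_0,L_1,\dots,L_m$. Each odd line among these contributes $2$
to the rank, and the other summands are zero. By Proposition~\ref{normal} and
(\ref{count}),
$$\rank\E_i=n_++n_-+2(n_0+m)[\eta=-1]+2[\eta=1][\eps=-1]=D_\eta.$$
\QED

\section{Statement and Proof of Main Theorem}

Let $\A=\M_{aa}$ be the incidence matrix of the points of $X$ and their polar
hyperplanes, and let $\phi:F^X\to F^X$ be the $FG$-homomorphism with matrix
$\A$.

\begin{Theorem}\label{main}
Let $q$ be odd and $n\ge2$, and let $X$ be either class of nonsingular points
of a nondegenerate quadric in $\PG(n,q)$. Then
$$\Ker(\phi)=\begin{cases}
M_1\oplus\cdots\oplus M_\nu, & \text{if $|X|$ is even},\\
\langle\one\rangle\oplus M_1\oplus\cdots\oplus M_\nu, & \text{if $|X|$ is odd},
\end{cases}$$
where $\nu=\lfloor q/4\rfloor$ and each $M_i$ has dimension $D_\eta$. The $M_i$
are simple and pairwise non-isomorphic, both as $FG$-modules and as
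$FH$-modules.
\end{Theorem}
\Proof We have $\A=\N_X+\jj$, and $\N_X\one=\one$ by Lemma~\ref{brauer}(ii). If
$\A{\bf w}=0$, then $\N_X{\bf w}=\jj{\bf w}$ is a multiple of $\one$. So
${\bf w}\in\Ker(\N_X)\oplus\langle\one\rangle$. Conversely,
$\Ker(\N_X)\subseteq\Ker(\phi)$ because $\jj\E_i=0$, and $\A\one=(1+|X|)\one$.
The decomposition, the dimensions and the assertions about $G$ now follow from
Propositions~\ref{idem} and~\ref{simple} and Lemma~\ref{rankE}.

It remains to restrict to $H$. For $n=2$ we quote \cite{mw} for $X=P_-$ and
\cite{swx} for $X=P_+$. They show that $\Ker(\phi)$ is a direct sum of $\nu$
pairwise non-isomorphic simple $FH$-modules of dimension $q-\eta=D_\eta$ and at
most one trivial module. Our assertion follows by comparing composition
factors.

Let $n\ge3$. By Clifford's theorem, the restriction of $M_i$ to $H$ is a direct
sum of homogeneous components, which $G$ permutes transitively. Since $G/H$ is
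abelian, all components have the same stabilizer. Use the notation of Section~4
with $j=m$, so that $U\le H$ and $\dim W\ge2$. Let $z\in W$ be nonsingular, and
choose a nonsingular $v\in W$ orthogonal to $z$. The $U$-eigenspace
$M_i\cap R_v$ has dimension $1$ by Lemma~\ref{rankE}. Hence it lies in a single
component, and that component is simple. The reflection in $z$ fixes $e$, $f$
and $v$, so it preserves this eigenspace and stabilizes the component. As $z$
may be taken from either nonsingular class, the stabilizer is all of $G$. Thus
$M_i$ is simple for $H$.

If $\Hom_{FH}(M_i,M_j)\ne0$, then the $2$-group $G/H$ fixes a nonzero element
of it. That element is an $FG$-homomorphism, so $i=j$. \QED

Rank is unchanged by field extension, so we obtain the dimensions of the binary
codes.

\begin{Corollary}
The $\Ff_2$-null space of $\A$ has dimension
$$\lfloor q/4\rfloor\,D_\eta+[\,|X|\text{ is odd}\,].$$
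\end{Corollary}

Here $|P_\pm|=q^m(q^m\pm1)/2$ for $n=2m$, and $|P_\pm|=q^{r-1}(q^r-\eps)/2$ for
$n=2r-1$. For $n=2$ and $X=P_-$ the formula gives $(q-1)^2/4$. The normal form
also determines the other blocks.

\begin{Theorem}\label{others}
Let $s_0$ be as in $(\ref{defs})$. Over $\Ff_2$ the following hold.
\begin{itemize}
\item[(i)] $\M_{00}$ is invertible, and $\M_{**}$ has nullity $[\eps=0]$.
\item[(ii)] $\rank\M_{0*}=s_0-[\eps=1,\ m\text{ odd}\,]$.
\item[(iii)] $\rank\M_{0\pm}=\frac12\big(D_{-1}\pm[\eps=0](q^m-1)\big)
-[\,m\text{ odd},\ V_0\text{ has no point in }P_\pm]$.
\item[(iv)] If $q\equiv1\pmod4$, then
$$\rank\M_{+-}=\nu D_1+s_0+[\eps=-1]-[\eps=1,\ m\text{ odd}\,].$$
If $q\equiv3\pmod4$, then
$$\rank\M_{+-}=\nu D_{-1}+D_1+[\eps\ne-1].$$
\end{itemize}
\end{Theorem}
\Proof By Proposition~\ref{normal} and Lemmas~\ref{blocks} and~\ref{small},
only the blocks of $\M|_Z=\N|_Z+\jj$ remain to be examined. Note that $\N|_Z$
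is the direct sum of the restrictions of $\N$ to $V_0,L_1,\dots,L_m$.

(i) The $00$- and $**$-blocks of $\N|_Z$ are invertible and fix $\one$, since
each summand is $(1)$ or of the form $\jj+\Pi$ with even order. Adding $\jj$ to
such a matrix gives nullity $1$ if its order is odd and $0$ otherwise. The
order is odd only for the $**$-block with $\dim V_0=1$.

(ii), (iii) Let $b$ be $+$, $-$ or $*$, and delete repeated rows and columns
from the $0b$-block of $\M|_Z$. What is left is $\jj+\ii$ of order $m$, with an
extra all-one column if $V_0$ has a point in $P_b$. Its rank is $m-1$ if $m$ is
odd and there is no extra column, and $m$ otherwise. The matrices $\M^{(v)}$
add $n_0+n_\pm$ for $b=\pm$, and $n_0+n_++n_-$ for $b=*$. Now use
(\ref{defs}), (\ref{count}) and (\ref{diff}).

(iv) Let $\eta=1$, so that the $L_j$ are even, and $V_0$ is odd if $\eps=-1$.
After deleting repeated rows and columns and reordering, the $+-$ block of
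$\M|_Z$ is
$$\jj+\ii_m,\qquad
\begin{pmatrix}\jj+\ii_m\\ \one^\top\end{pmatrix},\qquad
\begin{pmatrix}\jj+\ii_m&\jj\\ \jj&\ii_{2\nu+1}\end{pmatrix}$$
for $\eps=1$, $0$, $-1$, respectively. The ranks are $m-[m\text{ odd}]$, $m$
and $m+2\nu+1$; in the last case the Schur complement of $\ii_{2\nu+1}$ is
$\ii_m$. The matrices $\M^{(v)}$ add $n_0+(\nu+1)(n_++n_-)$.

Let $\eta=-1$, so that the $L_j$ are odd, and $V_0$ is even if $\eps=-1$. The
$+-$ block of $\M|_Z$ maps the vectors of sum zero on $P_-\cap L_j$ bijectively
onto those on $P_+\cap L_j$. It maps the characteristic vector of $P_-\cap L_j$
to $\one$. If $\eps=-1$, it maps each point of $P_-\cap V_0$ to the
characteristic vector of $P_+\cap(Z\setminus V_0)$. So its rank is
$2\nu m+1+[\eps=-1]$. The matrices $\M^{(v)}$ add $2\nu n_0+(\nu+1)(n_++n_-)$.
In both cases (\ref{count}) gives the stated formula. \QED

\begin{Corollary}
Conjecture~\ref{conj} is true except for the rank of $\M_{0*}$ when $\eps=1$
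and $n\ge7$. For every hyperbolic quadric that rank is
$$q^{n-1}+q^{n-3}+\cdots+q^2+[\,n\equiv3\ (\mathrm{mod}\ 4)\,].$$
\end{Corollary}

\section{Minimum Distance in the Plane}

In this section $n=2$, and $\mathcal L$ is the $\Ff_2$-null space of the
incidence matrix of passant lines and internal points. A word of $\mathcal L$
is a set of internal points that meets every passant line evenly.

\begin{Theorem}\label{dist}
Every nonzero word of $\mathcal L$ has weight at least $(3q+1)/4$ if $p\ge5$,
and at least $(3q-3)/4$ if $p=3$.
\end{Theorem}

This is stronger than the bound $(q+3)/2$ for every odd $q\ge7$ other than $9$.
We encode a word as a polynomial that takes only square values, as is done for
codes related to quadratic residue codes (see \cite{joyner}). We then show that
a short word gives a lacunary polynomial, in the spirit of R\'edei \cite{redei}
and Blokhuis \cite{blok}. All polynomials below have coefficients in
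$\overline{\Ff}_q$, and $\partial^{(i)}$ is the $i$-th Hasse derivative.

Take $V$ to be the space of polynomials of degree at most $2$ over $\Ff_q$,
with $Q$ the discriminant. The internal points are then the polynomials
$g_z=(x-z)(x-z^q)$ with $z\in\Ff_{q^2}\setminus\Ff_q$. Let $S$ be a nonzero
word of weight $w$, and put
$$f=\prod_{g\in S}g,\qquad k=\frac{q+1}2,\qquad \kappa=w-k,\qquad
\mu=2\kappa+1 .$$
Then $f\in\Ff_q[x]$ is squarefree of degree $2w=q+\mu$, and all its roots lie
in $\Ff_{q^2}$. Each of the $k$ passant lines through a point of $S$ contains
another point of $S$, so $\kappa\ge1$.

\begin{Lemma}\label{local}
Suppose that $w\le q-1$. For every root $\alpha$ of $f$ there are
$c_\alpha\ne0$ and a polynomial $G_\alpha$ of degree at most $\kappa$ such that
$$f\equiv c_\alpha(x-\alpha)G_\alpha^2\pmod{(x-\alpha)^{k+1}}.$$
\end{Lemma}
\Proof For distinct internal points $g_z$ and $g$ we have
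$$B(g_z,g)^2-Q(g_z)Q(g)=4\,\mathrm{Res}(g_z,g)=4g(z)^{q+1}.$$
So the line joining them is passant if and only if $g(z)$ is a nonsquare in
$\Ff_{q^2}$. If $g_z\notin S$, then an even number of points of $S$ are joined
to $g_z$ by passant lines, and $f(z)$ is a square. If $g_z\in S$ then $f(z)=0$,
and if $z\in\Ff_q$ then $f(z)\in\Ff_q$. Thus $f(z)$ is a square in $\Ff_{q^2}$
for every $z\in\Ff_{q^2}$. It follows that $f(z)^k\in\Ff_q$, and hence that
$f(z^q)^k=f(z)^k$.

Write $f^k=\Phi(x,x^q)$, where $\Phi(x,y)$ has degree less than $q$ in $x$.
Since $\deg f^k=w(q+1)$, we have $\deg_y\Phi\le w<q$. The polynomials
$\Phi(x,x^q)$ and $\Phi(x^q,x)$ have degree less than $q^2$ and agree on
$\Ff_{q^2}$, so they are equal. Therefore $\Phi(x,y)=\Phi(y,x)$, and
$\deg_x\Phi\le w$.

Put $T=x-\alpha$, so that $x^q=\alpha^q+T^q$. Since $\alpha^q$ is a root of $f$
and $k\ge2$, the symmetry of $\Phi$ gives
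$$\Phi_y(\alpha,\alpha^q)=\Phi_x(\alpha^q,\alpha)=(f^k)'(\alpha^q)=0 .$$
Hence $f^k\equiv\Phi(x,\alpha^q)\pmod{T^{q+1}}$. So
$\Phi(x,\alpha^q)=T^kG_\alpha$ with $\deg G_\alpha\le\kappa$ and
$G_\alpha\equiv(f/T)^k\pmod{T^k}$. Squaring, we get
$$G_\alpha^2\equiv(f/T)^{q+1}\equiv f'(\alpha)^q\,f/T\pmod{T^k}.$$
Take $c_\alpha=f'(\alpha)^{-q}$. \QED

\noindent{\bf Proof of Theorem~\ref{dist}:}\quad Suppose that $w$ is less than
the stated bound. Since $q$ is odd, this means that
\begin{equation}\label{gap}
k-\mu\ge1\ \text{ if } p\ge5,\qquad k-\mu\ge3\ \text{ if } p=3 .
\end{equation}
In particular $w\le q-1$. By Lemma~\ref{local}, $\partial^{(i)}f$ vanishes at
all $2w$ roots of $f$ for $\mu<i\le k$. Its degree is less than $2w$, so it is
zero. Hence the Taylor polynomial
$$\tau(t,x)=\sum_{i=0}^{\mu}(\partial^{(i)}f)(t)\,(x-t)^i$$
satisfies
\begin{equation}\label{taylor}
f(x)\equiv\tau(t,x)\pmod{(x-t)^{k+1}},\qquad
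\tau(\alpha,x)=c_\alpha(x-\alpha)G_\alpha^2
\end{equation}
for every root $\alpha$ of $f$.

{\bf Step 1.} {\it We have $\deg_t\tau\le q$.} Put $f^*(x)=x^{q+\mu}f(1/x)$ and
$\tau^*(t,x)=t^qx^\mu\tau(1/t,1/x)$. Since $k+1\le q$, we have
$x^q\equiv t^q$ modulo $(x-t)^{k+1}$. So (\ref{taylor}) gives
$f^*\equiv\tau^*$ modulo $(x-t)^{k+1}$ in $\overline{\Ff}_q(t)[[x-t]]$. As
$\tau^*$ is a polynomial in $x$ of degree at most $\mu$, it is the Taylor
polynomial of $f^*$ at $t$ of that degree. It therefore involves no negative
power of $t$, which proves the claim.

{\bf Step 2.} {\it We have $\tau(t,x)=\sigma(t^{q_0},x)$ for a polynomial
$\sigma(y,x)$, where $q_0=p$ if $p\ge5$ and $q_0=9$ if $p=3$.} Let
$1\le j\le k-\mu$. By (\ref{taylor}), $\partial_t^{(j)}\tau$ is divisible by
$(x-t)^{k+1-j}$. Its degree in $x$ is at most $\mu<k+1-j$, so it is zero. By
(\ref{gap}) this applies to $j=1$, and also to $j=3$ when $p=3$. The claim
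follows, and Step~1 gives $\deg_y\sigma\le q/5$.

{\bf Step 3.} {\it The polynomials $\sigma$ and $\sigma_x$ are coprime, and
$\deg_x\sigma=\mu$.} Since $\tau(x,x)=f$ has degree $q+\mu$, Step~1 shows that
the homogeneous part of $\tau$ of highest degree is a nonzero multiple of
$t^qx^\mu$. The corresponding part of any factor of $\tau$ is then a monomial.
So a nonconstant factor of $\tau$ stays nonconstant when we put $t=x$. Suppose
that an irreducible $\pi$ divides both $\sigma$ and $\sigma_x$. Then either
$\pi^2$ divides $\sigma$, or $\pi_x=0$ and $\pi(x^{q_0},x)$ is a $p$-th power.
In both cases $f=\sigma(x^{q_0},x)$ has a repeated root, which is impossible.

{\bf Step 4.} Consider the map $(A_1,A_2)\mapsto A_1\sigma+A_2\sigma_x$ on
pairs of polynomials in $x$ with $\deg A_1\le\mu-2$ and $\deg A_2\le\mu-1$. Its
Sylvester matrix has order $2\mu-1=4\kappa+1$. By Steps~2 and~3, its
determinant $\Delta(y)$ is nonzero and has degree at most $(4\kappa+1)q/5$.

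At $y=\alpha^{q_0}$, equation (\ref{taylor}) shows that every polynomial in the
image is $G_\alpha$ times a polynomial of degree at most $3\kappa$. The matrix
then has rank at most $3\kappa+1$, so $\Delta$ vanishes to order at least
$\kappa$ at $\alpha^{q_0}$. These $2w$ points are distinct, and $\kappa\ge1$.
Therefore
$$2w\kappa\le\frac{(4\kappa+1)q}{5}\le\kappa q ,$$
which contradicts $2w=q+\mu$. \QED

\begin{Remark}
Theorem~\ref{dist} does not determine the minimum distance in general.
Lemma~\ref{local} holds for all weights up to $q-1$, but it forces a derivative
of $f$ to vanish only when $\mu<k$. Excluding the weights between about $3q/4$
and $q-2$ would need a further idea.
\end{Remark}

\end{document}
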